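# Composite Marginal Sensitivity Model and Bounds for Multiple Unmeasured Confounders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sensitivity parameters are commonly set by comparison with one measured covariate, although many confounders may be unmeasured. We determine how much bias $k$ unmeasured confounders can jointly produce when each satisfies the treatment and outcome constraints of the enhanced marginal sensitivity model (eMSM). For arbitrarily dependent confounders and any integrable outcome, the sharp bounds of the expected potential outcomes and the average treatment effect are given by finite linear programs. For conditionally independent confounders, we solve the problem in closed form by isotonic regression. The strengths of many weak confounders combine at the rate $\sqrt k$, and the bounds converge to informative Gaussian limits, whereas eMSM applied to the whole vector degenerates to the no-assumption bounds. In this limit, arbitrary dependence costs no more than doubling the outcome sensitivity parameter in the closed form, and the factor 2 is best possible. A dual representation yields doubly robust inference for all sensitivity parameters, which was left open even for $k=1$.

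## 1 Introduction

A causal conclusion from an observational study usually assumes that all confounders have been measured. The data cannot verify this. A sensitivity analysis instead limits the strength of unmeasured confounding and reports the causal effects that remain possible.

In the marginal sensitivity model (MSM) of Tan (2006), an unmeasured variable $U$ may change the odds of treatment by a bounded factor. Bounds and estimation methods were developed by Zhao et al. (2019), Dorn and Guo (2023), Tan (2024) and Dorn et al. (2025). Zhang et al. (2025) introduced the enhanced MSM (eMSM), which also limits how far $U$ can move the outcome regression, and found its sharp bounds. Other models use risk ratios (Ding and VanderWeele, 2016) or average measures of strength (Cinelli and Hazlett, 2020; Chernozhukov et al., 2022; Zhang and Zhao, 2022), or follow a treatment over time (Tan, 2025).

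The parameters of these models describe $U$ as a whole. The evidence for choosing them usually concerns one variable at a time, such as a measured covariate that is held out (Hsu and Small, 2013; McClean et al., 2024). Simulations show that several weak confounders can act together (Fewell et al., 2007; Groenwold et al., 2016), and this is a standing objection to E-values (Ioannidis et al., 2019). If each of $k$ confounders is no stronger than a benchmark, what is the exact range of the causal effect? To our knowledge this has not been answered for MSM or eMSM.

We propose a composite eMSM, in which each confounder satisfies the eMSM constraints whichever of the others have been adjusted for. We develop it in three directions.

First, we derive sharp bounds of the expected potential outcomes and the average treatment effect (ATE), for every $k$ and without restricting the dependence among confounders. Under conditional independence, the bounds have a closed form.

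Second, we find the limits of both sets of bounds for many weak confounders. We prove that the limit under arbitrary dependence lies between two values of the closed form, at the given outcome sensitivity parameter and at twice that parameter. The factor 2 cannot be lowered.

Third, we obtain doubly robust inference from a dual representation. For $k=1$ this covers the general outcome sensitivity parameters for which Zhang et al. (2025) doubted its feasibility.

The treatment side of our argument comes from differential privacy. Kairouz et al. (2017) showed that a sequence of experiments with bounded likelihood ratios is dominated by independent binary ones; see also Murtagh and Vadhan (2016). Dong et al. (2022) studied the Gaussian limit. With no outcome constraint, our bounds are essentially a translation of these results. The main work here concerns the outcome constraints, which must hold for every confounder while reproducing the observed outcome distribution.

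Section 2 reviews eMSM, and Section 3 presents the model and its population bounds. Section 4 treats estimation. Section 5 compares the bounds with and without independence, and Section 6 concludes. Proofs are in the Supplementary Material.

## 2 Setup and enhanced marginal sensitivity model

We observe independent copies of $(Y,T,X)$, where $T$ is a binary treatment, $X$ is a covariate vector, and $Y=TY^1+(1-T)Y^0$. All variables take values in standard Borel spaces. Assume that $0<\pi^*(X)=P(T=1|X)<1$ and $E\{E(|Y|\mid T=t,X)\}<\infty$ for $t=0,1$. With $\nu^t(X)=E(Y^t|T=1-t,X)$,
$$\mu^t=E(Y^t)=E\{1(T=t)Y+1(T\ne t)\nu^t(X)\}.\tag{1}$$

Let $F_t$ be the distribution of $Y$ given $T=t$ and $X$, with mean $m_t$. Dependence on $X$ is usually suppressed. The optimized quantile loss is
$$K_t(u)=\min_q E\{\rho_{1-u}(Y,q)|T=t,X\}=\int_{1-u}^1\{F_t^{-1}(v)-m_t\}\,dv,\tag{2}$$
where $\rho_{1-u}(y,q)=(1-u)(y-q)_++u(q-y)_+$. The function $K_t$ is continuous and concave, with $K_t(0)=K_t(1)=0$.

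Fix constants $0<\Lambda_1<1<\Lambda_2<\infty$, and fix $\Delta_1,\Delta_2\in[0,\infty]$, which may depend on $t$ and $X$. An eMSM assumes that $(Y^0,Y^1)\perp T|X,U$, that
$$\frac{dP_U(\cdot|T=0,X)}{dP_U(\cdot|T=1,X)}\in[\Lambda_1,\Lambda_2],$$
and that $E(Y|T=t,X,U)-m_t\in[-\Delta_1,\Delta_2]$. Put
$$p_1=\frac{1-\Lambda_1}{\Lambda_2-\Lambda_1},\qquad p_0=\Lambda_2p_1,\qquad\text{so that}\quad 1-p_0=\Lambda_1(1-p_1).\tag{3}$$
Zhang et al. (2025) showed that the sharp upper bound of $\nu^1(X)$ is
$$m_1+(\Lambda_2-\Lambda_1)\min\{(1-p_1)\Delta_1,\ p_1\Delta_2,\ K_1(p_1)\}.\tag{4}$$

## 3 Proposed sensitivity model and population bounds

### 3.1 Composite eMSM

Let $U=(U_1,\dots,U_k)$ and $[j]=\{1,\dots,j\}$. For $S\subset[k]$, define
$$\lambda_S=\frac{dP_{U_S}(\cdot|T=0,X)}{dP_{U_S}(\cdot|T=1,X)}(U_S),\qquad \eta^t_S=E(Y|T=t,X,U_S).$$
The *composite eMSM* assumes that these density ratios exist and that, for all $S$, all $j\notin S$ and $t=0,1$,
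$$(Y^0,Y^1)\perp T\mid X,U,\tag{5a}$$
$$\lambda_{S\cup\{j\}}/\lambda_S\in[\Lambda_1,\Lambda_2],\tag{5b}$$
$$\eta^t_{S\cup\{j\}}-\eta^t_S\in[-\Delta_1,\Delta_2].\tag{5c}$$
By Bayes' rule, the ratio in (5b) is the odds of treatment given $(X,U_S)$ divided by the odds given $(X,U_S,U_j)$. Thus (5b) and (5c) limit the changes in the propensity score and the outcome regression when one more variable is adjusted for. These are the changes seen when a measured covariate is held out.

It would not suffice to constrain each confounder only alone and given all the others. Let $V$ be any confounder with values in a prime field of more than $k$ elements. Let $A$ be an independent uniform element of the field, and put $U_j=V+jA$. One $U_j$ carries no information, while any two determine $(V,A)$. For $k\ge3$, the constraints with $|S|=0$ and $|S|=k-1$ then hold however strong $V$ is.

### 3.2 Population sharp bounds

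The *identified set* consists of the values of $(\mu^0,\mu^1)$ over all full-data distributions that satisfy the model and reproduce the distribution of $(Y,T,X)$. The spaces in which the $U_j$ take values are arbitrary.

Let $B=(B_1,\dots,B_k)$ have independent Bernoulli$(p_t)$ coordinates under $\mathsf P_t$, with expectation $\mathsf E_t$. Let $\mathcal F_t$ be the set of functions $f:\{0,1\}^k\to\mathbb R$ such that
$$\mathsf E_tf=m_t,\qquad \mathsf E_t\{(f-m_t)1_A\}\le K_t\{\mathsf P_t(A)\}\quad\text{for all }A\subset\{0,1\}^k,\tag{6a}$$
$$f_j-f_{j-1}\in[-\Delta_1,\Delta_2]\quad\text{for }j\in[k],\qquad\text{where } f_j=\mathsf E_t(f|B_1,\dots,B_j).\tag{6b}$$
This is a polytope that contains the constant $m_t$. Define
$$\nu^{t+}(X)=\max_{f\in\mathcal F_t}\mathsf E_{1-t}f,\qquad \nu^{t-}(X)=\min_{f\in\mathcal F_t}\mathsf E_{1-t}f,\tag{7}$$
and obtain $\mu^{t\pm}$ by substituting $\nu^{t\pm}$ into (1).

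**Proposition 1** (Sharp bounds). *Under the composite eMSM, the identified set of $(\mu^0,\mu^1)$ is $[\mu^{0-},\mu^{0+}]\times[\mu^{1-},\mu^{1+}]$. In particular, the sharp interval for ATE is $[\mu^{1-}-\mu^{0+},\ \mu^{1+}-\mu^{0-}]$. The identified set is unchanged if (5b) and (5c) are imposed only for $S=[j-1]$, $j\in[k]$.*

**Corollary 1** (Worst-case unmeasured confounding). *Every point of the identified set is attained by a distribution with a latent vector $B$ that has law $\mathsf P_t$ given $T=t$ and $X$. Given $X$, any $s$ of the confounders carry the same information about $(T,Y^0,Y^1)$ as $(B_1,\dots,B_s)$.*

We make three remarks. First, the bounds are valid if the constraints hold along a single ordering of the confounders, and they remain sharp if the constraints hold along every ordering. The reason is that the confounders can be shares of the bits $B_j$ in the secret-sharing scheme of Shamir (1979).

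Second, the observed outcome distribution enters only through its mean and finitely many quantile losses. Condition (6a) says exactly that $f$ can be the regression of $Y$ on $B$.

Third, for binary $Y$, condition (6a) becomes $\mathsf E_tf=m_t$ and $0\le f\le1$. Conditioning on one bit at a time gives $\nu^{1+}=V_k(m_1)$, where $V_0(y)=y$ and
$$V_j(y)=\max\{p_0V_{j-1}(y_1)+(1-p_0)V_{j-1}(y_0)\}.$$
The maximum is over $y_0,y_1\in[0,1]\cap[y-\Delta_1,y+\Delta_2]$ with $p_1y_1+(1-p_1)y_0=y$.

### 3.3 Closed form for independent confounders

From now on we discuss the upper bound of $\nu^1$ and write $(m,K,p)$ for $(m_1,K_1,p_1)$. The other bounds follow by two symmetries. One replaces $Y$ with $-Y$ and exchanges $\Delta_1$ and $\Delta_2$. The other exchanges the treatment labels and replaces $(\Lambda_1,\Lambda_2)$ with $(\Lambda_2^{-1},\Lambda_1^{-1})$.

Let $N=\sum_jB_j$ and $C=\min\{\Delta_1/p,\ \Delta_2/(1-p)\}$. Define
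$$\ell_s=\Lambda_2^s\Lambda_1^{k-s},\qquad u_s=\mathsf P_1(N\ge s),\qquad J_s=\mathsf E_1\{(N-kp)1(N\ge s)\}.$$
Let $H$ be the greatest convex function on $[0,1]$ lying below the points $(u_s,\,K(u_s)-CJ_s)$, $s=0,\dots,k+1$. Put $G_s=CJ_s+H(u_s)$, or $G_s=K(u_s)$ if $C=\infty$.

**Proposition 2** (Sharp bounds under independence).

*(i) If $U_1,\dots,U_k$ are also assumed mutually independent given $(T,X)$, the identified set is again a rectangle, and the sharp upper bound of $\nu^1(X)$ is*
$$\nu^{1+}_{\rm ind}=m+\sum_{s=1}^k(\ell_s-\ell_{s-1})\,G_s.\tag{8}$$

*(ii) The sharp bound without independence satisfies*
$$\nu^{1+}_{\rm ind}\le\nu^{1+}\le m+\sum_{s=1}^k(\ell_s-\ell_{s-1})\min\{CJ_s,\ K(u_s)\}.\tag{9}$$

The convex minorant is an isotonic regression (Barlow et al., 1972). Cut $F_1$ at its quantiles into consecutive bins with probabilities $\mathsf P_1(N=s)$, and let $\bar y_s$ be the bin means. The worst-case outcome regression is $g(N)$, where $g(s)-Cs$ is the nonincreasing least-squares fit to $\bar y_s-Cs$ with weights $\mathsf P_1(N=s)$. Pooling adjacent violators computes it in $O(k)$ operations.

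The two sides of (9) agree in three cases:

- If $k=1$, both equal (4).
- If $CJ_s\le K(u_s)$ for all $s$, both equal $m+kC(p_0-p_1)$, so the biases of the $k$ confounders add.
- If $\bar y_s-\bar y_{s-1}\le C$ for all $s$, the outcome constraint is inactive and both equal $\mathsf E_0(\bar y_N)$.

### 3.4 Many weak confounders

Fix $\sigma>0$ and $\gamma\in[0,\infty)$, and let
$$\Lambda_2=\Lambda_1^{-1}=\exp(\sigma/\sqrt k),\qquad \Delta_1=\Delta_2=\gamma/\sqrt k.\tag{10}$$
Let $W$ be a standard Brownian motion, with $t$ now denoting time, and put $D_t=\exp(\sigma W_t-\sigma^2t/2)$. Write $\le_{\rm cx}$ for the convex order. For $Y\sim F_1$, define
$$b(\sigma,\gamma)=\sup\Big\{E(D_1M_1):\ M_1=\int_0^1c_t\,dW_t,\ \ c\text{ predictable},\ \ |c|\le\gamma,\ \ M_1\le_{\rm cx}Y-m\Big\}.\tag{11}$$
Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Put $I=\phi\circ\Phi^{-1}$ and $\ell(u)=\exp\{-\sigma\Phi^{-1}(u)-\sigma^2/2\}$. With "conv" denoting the greatest convex minorant on $[0,1]$, define
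$$b_{\rm ind}(\sigma,\gamma)=\int_0^1\ell(u)\,G_\gamma'(u)\,du,\qquad G_\gamma=\gamma I+\operatorname{conv}(K-\gamma I).\tag{12}$$

**Proposition 3** (Gaussian limit). *Suppose that $F_1$ has finite variance. Under (10), as $k\to\infty$,*
$$\nu^{1+}-m\to b(\sigma,\gamma),\qquad \nu^{1+}_{\rm ind}-m\to b_{\rm ind}(\sigma,\gamma).$$
*If instead $\Delta_1=\Delta_2=\infty$, both bounds converge to $E\,F_1^{-1}\{\Phi(Z+\sigma)\}$, where $Z$ is standard normal.*

First, the effective strengths of $k$ weak confounders are $\sqrt k\log\Lambda$ and $\sqrt k\,\Delta$, where $\Lambda=\Lambda_2$ and $\Delta=\Delta_2$. For a normal outcome, $K=\mathrm{sd}(Y)I$, and the limits of the two sides of (9) agree:
$$b(\sigma,\gamma)=b_{\rm ind}(\sigma,\gamma)=\sigma\min\{\gamma,\ \mathrm{sd}(Y)\}.$$

Second, the whole vector $U$ satisfies an eMSM with parameters $(\Lambda^{-k},\Lambda^k)$ and $k\Delta$. By (4), that model bounds the bias by $(1-\Lambda^{-k})\min\{k\Delta,K(u)/u\}$, where $u=1/(1+\Lambda^k)$. For $\gamma>0$ this converges to $\operatorname{ess\,sup}Y-m$, which is the bound under no assumptions. The sharp bias never exceeds $\sigma\gamma$.

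Third, without an outcome constraint the limit is the distortion of Wang (2000). For binary $Y$ it is $\Phi\{\Phi^{-1}(m)+\sigma\}$. With $m=0.5$, $k=25$ and $\Lambda=1.1$, this approximation gives $0.68$, while MSM with $\Lambda^{25}$ gives $0.95$.

## 4 Sample estimation

Estimation rests on the dual of (7). Let $L(b)=\ell_{N(b)}$ and $C^-=\min\{\Delta_1/(1-p),\ \Delta_2/p\}$. Take real numbers $\theta_j(b_1,\dots,b_{j-1})$ and $r(b)$, all of which may depend on $X$. Put $w_\theta(b)=L(b)-\sum_j\theta_j\,(b_j-p)$, and define the transformed response
$$\tilde Y=\max_b\{w_\theta(b)Y-r(b)\}+\mathsf E_1r+p(1-p)\sum_j\mathsf E_1\{C(\theta_j)_++C^-(-\theta_j)_+\},\tag{13}$$
where $0\cdot\infty=0$. Let $h^*(X)=E(\tilde Y|T=1,X)$ and $\mu^{1+}(\theta,r)=E\{TY+(1-T)h^*(X)\}$. For working functions $\pi(X)$ and $h(X)$, let
$$\varphi=TY+(1-T)h(X)+T\frac{1-\pi(X)}{\pi(X)}\{\tilde Y-h(X)\}.$$

**Proposition 4** (Doubly robust, relaxed upper bound). *For every $(\theta,r)$, we have $h^*(X)\ge\nu^{1+}(X)$, with equality for some measurable choice of $(\theta,r)$. Whenever the expectations exist,*
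$$E(\varphi)-\mu^{1+}(\theta,r)=E\left[\frac{\{\pi^*(X)-\pi(X)\}\{h^*(X)-h(X)\}}{\pi(X)}\right].\tag{14}$$

Suppose that $(\theta,r,\pi,h)$ are fitted on an independent sample and that the right side of (14) is $o_p(n^{-1/2})$. Suppose also that, given this sample, $\varphi$ has a bounded third absolute moment and a variance bounded away from zero. By the Berry–Esseen theorem, the one-sided Wald interval based on the average of $n$ values of $\varphi$ has at least its nominal asymptotic coverage for $\mu^{1+}$. The fitted $(\theta,r)$ need not be consistent. This use of duality follows Tan (2024), Dorn et al. (2025) and Ji et al. (2023).

For $k=1$, it suffices to use
$$\tilde Y=Y+(\Lambda_2-\Lambda_1-\theta)\rho_{1-p}(Y,q)+\theta p(1-p)C,\qquad \theta(X)\in\{0,\Lambda_2-\Lambda_1\}.$$
One additional nuisance function, which selects the active constraint, therefore gives double robustness for every eMSM.

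## 5 Comparison of bounds with and without independence

Dependence among confounders can increase the bias. Take binary $Y$ with $m=0.2$, and let $k=2$, $\Lambda_2=\Lambda_1^{-1}=2$ and $\Delta_1=\Delta_2=0.4$. Then $\nu^{1+}_{\rm ind}=0.48$. The function with $f(1,1)=1$, $f(1,0)=0.4$ and $f(0,\cdot)=0$ attains the right side of (9), so $\nu^{1+}=8/15$. An eMSM for the whole vector gives $0.8$.

In the limit, the bound under dependence is the value of the stochastic control problem (11), which has a constraint on the terminal distribution. The next result shows that the closed form determines this value within a factor of 2, uniformly over all outcome distributions and sensitivity parameters.

**Proposition 5** (Dependence costs at most a factor of 2). *For every $F_1$ with finite variance, every $\sigma>0$ and every $\gamma\in[0,\infty)$,*
$$b_{\rm ind}(\sigma,\gamma)\le b(\sigma,\gamma)\le b_{\rm ind}(\sigma,2\gamma)\le2\,b_{\rm ind}(\sigma,\gamma).\tag{15}$$
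*The supremum of $b/b_{\rm ind}$ over $(F_1,\sigma,\gamma)$ is 2, and $2\gamma$ cannot be replaced by any smaller multiple of $\gamma$.*

Thus, for many weak confounders, an analyst who does not wish to assume independence can use (8) with $\Delta$ doubled. The result is asymptotically valid under any dependence, and it overstates the sharp bias by a factor of at most 2.

The proof treats separately each block that is pooled by the isotonic regression. For each block, we stop the likelihood ratio $D_t$ at a barrier of the kind introduced by Root (1969). The outcome distribution limits the bias accumulated before the stopping time, and the outcome constraint limits the bias afterwards. A Gaussian isoperimetric inequality shows that the second part is at most twice the corresponding term in the closed form.

## 6 Conclusion

The composite eMSM converts limits on individual confounders into sharp bounds for their joint effect. Its parameters have the same meaning as the quantities computed by holding out a measured covariate, and the number of unmeasured confounders becomes an explicit part of the analysis.

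Three limitations remain. We have proved (15) only in the limit, and we do not know whether its analogue holds for every finite $k$ when $\Lambda_1\Lambda_2=1$. The program (7) has $2^k$ variables, so for large $k$ and nonbinary outcomes one would use (9) or (15). Finally, we have used a common benchmark for all confounders. Along a fixed ordering, the proof of Proposition 1 applies to confounder-specific parameters with $U=B$, but the corresponding problem over all orderings is open.

## References

Bakry, D. and Ledoux, M. (1996). Lévy–Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. *Invent. Math.*, 123.

Barlow, R. E., Bartholomew, D. J., Bremner, J. M., and Brunk, H. D. (1972). *Statistical Inference under Order Restrictions*. Wiley.

Chernozhukov, V., Cinelli, C., Newey, W., Sharma, A., and Syrgkanis, V. (2022). Long story short: Omitted variable bias in causal machine learning. arXiv:2112.13398.

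Cinelli, C. and Hazlett, C. (2020). Making sense of sensitivity: Extending omitted variable bias. *J. R. Stat. Soc. B*, 82.

Ding, P. and VanderWeele, T. J. (2016). Sensitivity analysis without assumptions. *Epidemiology*, 27.

Dong, J., Roth, A., and Su, W. J. (2022). Gaussian differential privacy. *J. R. Stat. Soc. B*, 84.

Dorn, J. and Guo, K. (2023). Sharp sensitivity analysis for inverse propensity weighting via quantile balancing. *J. Am. Stat. Assoc.*, 118.

Dorn, J., Guo, K., and Kallus, N. (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. *J. Am. Stat. Assoc.*, 120.

Fewell, Z., Davey Smith, G., and Sterne, J. A. C. (2007). The impact of residual and unmeasured confounding in epidemiologic studies: A simulation study. *Am. J. Epidemiol.*, 166.

Groenwold, R. H. H., et al. (2016). Sensitivity analysis for the effects of multiple unmeasured confounders. *Ann. Epidemiol.*, 26.

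Hsu, J. Y. and Small, D. S. (2013). Calibrating sensitivity analyses to observed covariates in observational studies. *Biometrics*, 69.

Ioannidis, J. P. A., Tan, Y. J., and Blum, M. R. (2019). Limitations and misinterpretations of E-values for sensitivity analyses of observational studies. *Ann. Intern. Med.*, 170.

Ji, W., Lei, L., and Spector, A. (2023). Model-agnostic covariate-assisted inference on partially identified causal effects. arXiv:2310.08115.

Kairouz, P., Oh, S., and Viswanath, P. (2017). The composition theorem for differential privacy. *IEEE Trans. Inf. Theory*, 63.

McClean, A., Branson, Z., and Kennedy, E. H. (2024). Calibrated sensitivity models. arXiv:2405.08738.

Murtagh, J. and Vadhan, S. (2016). The complexity of computing the optimal composition of differential privacy. *Theory of Cryptography Conference*.

Root, D. H. (1969). The existence of certain stopping times on Brownian motion. *Ann. Math. Stat.*, 40.

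Shamir, A. (1979). How to share a secret. *Commun. ACM*, 22.

Strassen, V. (1965). The existence of probability measures with given marginals. *Ann. Math. Stat.*, 36.

Tan, Z. (2006). A distributional approach for causal inference using propensity scores. *J. Am. Stat. Assoc.*, 101.

Tan, Z. (2024). Model-assisted sensitivity analysis for treatment effects under unmeasured confounding via regularized calibrated estimation. *J. R. Stat. Soc. B*, 86.

Tan, Z. (2025). Sensitivity models and bounds under sequential unmeasured confounding in longitudinal studies. *Biometrika*, 112.

Wang, S. S. (2000). A class of distortion operators for pricing financial and insurance risks. *J. Risk Insur.*, 67.

Zhang, Y., Xu, W., and Tan, Z. (2025). Enhanced marginal sensitivity model and bounds. arXiv:2504.08301.

Zhang, Y. and Zhao, Q. (2022). An average-case sensitivity analysis for unmeasured confounding. arXiv:2211.04697.

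Zhao, Q., Small, D. S., and Bhattacharya, B. B. (2019). Sensitivity analysis for inverse probability weighting estimators via the percentile bootstrap. *J. R. Stat. Soc. B*, 81.

---

# Supplementary Material

## I Proofs of main results

Conditioning on $X$ is implicit. By (3), $L=d\mathsf P_0/d\mathsf P_1$. Every $f$ with $\mathsf E_1f=m$ has a unique expansion
$$f-m=\sum_{j=1}^kc_j(B_1,\dots,B_{j-1})\,(B_j-p).$$
For the treated arm, (6b) is equivalent to $-C^-\le c_j\le C$.

### I.1 Proof of Proposition 1 and Corollary 1

We use a finite form of a classical result (Strassen, 1965), proved in Section II.1. For an ordering $\omega=(b^1,\dots,b^n)$ of $\{0,1\}^k$, cut $(0,1)$ from left to right into intervals of lengths $\mathsf P_t(b^1),\dots,\mathsf P_t(b^n)$. Let $f^\omega(b^i)$ be the average of $F_t^{-1}$ over the $i$th interval.

**Lemma S1.** *For $B\sim\mathsf P_t$ and $Y\sim F_t$, the following are equivalent:*

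*(a) $f$ satisfies (6a);*

*(b) $f$ is a convex combination of the $f^\omega$;*

*(c) some coupling of $B$ and $Y$ has $E(Y|B)=f(B)$;*

*(d) $f(B)\le_{\rm cx}Y$.*

*For any function $w$, the maximum of $\mathsf E_t(wf)$ over such $f$ is attained at $f^\omega$, where $w$ is nondecreasing along $\omega$.*

**Validity.** Assume (5a), and assume (5b) and (5c) only for $S=[j-1]$. Work conditionally on $T=1$. By (5a) and consistency,
$$\nu^1=E(\lambda_{[k]}\eta^1_{[k]})=E(\lambda_{[k]}Y).$$
The ratio $\varrho_j=\lambda_{[j]}/\lambda_{[j-1]}$ lies in $[\Lambda_1,\Lambda_2]$, and $E(\varrho_j|U_{[j-1]})=1$. Given $(U,Y)$, draw independent bits with
$$P(B_j=1|U,Y)=\frac{\varrho_j-\Lambda_1}{\Lambda_2-\Lambda_1}.$$
Then $E\{L(B)|U,Y\}=\prod_j\varrho_j=\lambda_{[k]}$.

Let $\mathcal G_j$ be generated by $(U_{[j]},B_{[j]})$. The success probabilities of $B_1,\dots,B_j$ depend only on $U_{[j]}$. Hence $B_{[j]}$ is independent of $(U,Y)$ given $U_{[j]}$, which gives
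$$E(Y|\mathcal G_j)=\eta^1_{[j]},\qquad P(B_j=1|\mathcal G_{j-1})=p.$$
Thus $B_j$ is independent of $\mathcal G_{j-1}$, and $B\sim\mathsf P_1$.

Put $f(B)=E(Y|B)$. Then $\nu^1=E\{L(B)Y\}=\mathsf E_0f$, and (6a) holds by Lemma S1. Moreover $f_j=E(\eta^1_{[j]}|B_{[j]})$. Since $B_j$ is independent of $\mathcal G_{j-1}$, we also have $f_{j-1}=E(\eta^1_{[j-1]}|B_{[j]})$. So $f_j-f_{j-1}$ is a conditional average of $\eta^1_{[j]}-\eta^1_{[j-1]}$, and (6b) holds. Therefore $\nu^{1-}\le\nu^1\le\nu^{1+}$.

Exchanging the treatment labels changes $(p_1,p_0)$ to $(1-p_0,1-p_1)$. Replacing $B$ with $1-B$ then gives the same conclusion for $\nu^0$.

**Attainment.** By Lemma S1(b), the programs (7) are feasible linear programs in the mixing weights on orderings, with coefficients measurable in $X$. The first optimal basic solution in a fixed list of bases is measurable in $X$. Mixing the maximizer and the minimizer gives measurable $f^t\in\mathcal F_t$ that produce any prescribed value in $[\mu^{t-},\mu^{t+}]$, separately for $t=0,1$.

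Let $(T,X)$ have its observed law, and draw $B\sim\mathsf P_T$. Given $(T,X,B)$, draw $Y^0$ and $Y^1$ independently. For $Y^t$, use the conditional law of $Y$ given $B$ in the coupling for $f^t$, which does not depend on $T$. Then $Y\sim F_t$ given $T=t$, and $\nu^t=\mathsf E_{1-t}f^t$.

It remains to define $U$. Take a prime field with more than $k$ elements, and let the $A_{ih}$ be uniform on it and independent of everything else. Put
$$P_i(z)=B_i+\sum_{h=1}^{i-1}A_{ih}z^h,\qquad U_j=(P_1(j),\dots,P_k(j)).$$
Let $|S|=s$. For $i\le s$, the values $(P_i(j))_{j\in S}$ determine $B_i$ by interpolation. For $i>s$, they are uniformly distributed whatever $B_i$ is, because the matrix $(j^h)_{j\in S,\,1\le h\le s}$ is invertible. Thus $B_{[s]}$ is a function of $U_S$, and the law of $U_S$ given $(T,X,B,Y^0,Y^1)$ depends only on $B_{[s]}$. Consequently
$$\lambda_S=\prod_{i\le s}\Lambda_2^{B_i}\Lambda_1^{1-B_i},\qquad \eta^t_S=f^t_s.$$
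This proves (5b) and (5c) for every $S$ and $j$. The case $s=k$ proves (5a). $\square$

### I.2 Proof of Proposition 2

For any $f$ with $\mathsf E_1f=m$, summation by parts gives
$$\mathsf E_0f-m=\sum_{s=1}^k(\ell_s-\ell_{s-1})\,G_s(f),\qquad G_s(f)=\mathsf E_1\{(f-m)1(N\ge s)\}.\tag{S1}$$
The weights are positive, and (6a) gives $G_s(f)\le K(u_s)$.

**Part (ii).** For $f\in\mathcal F_1$,
$$G_s(f)=p(1-p)\sum_j\mathsf E_1\big[c_j\,\mathsf P_1(N-B_j=s-1|B_{[j-1]})\big].$$
Replacing every $c_j$ with 1 gives $J_s$. Hence $G_s(f)\le CJ_s$, which proves the second inequality of (9). The first follows from part (i), since the independent model is a submodel.

**Validity in part (i).** If $C=\infty$, use (S1) directly. Otherwise, construct $B$ and $f$ as in Section I.1. Under independence, $\varrho_j$ depends only on $U_j$, so the pairs $(U_j,B_j)$ are independent. Write $B_{-j}$ for $B$ without its $j$th coordinate. Then
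$$E(\eta^1_{[k]\setminus\{j\}}|B)=E(Y|B_{-j})=\mathsf E_1(f|B_{-j}).$$
Averaging (5c) with $S=[k]\setminus\{j\}$ gives $f-\mathsf E_1(f|B_{-j})\in[-\Delta_1,\Delta_2]$. Hence switching one coordinate from 0 to 1 raises $f$ by at most $C$.

Let $g(s)=\mathsf E_1(f|N=s)$. Switching a uniformly chosen zero in a uniform point of $\{N=s\}$ produces a uniform point of $\{N=s+1\}$. So $g(s+1)-g(s)\le C$.

The linear interpolant of the points $(u_s,G_s(f)-CJ_s)$ has slope $g(s)-m-C(s-kp)$ on $[u_{s+1},u_s]$. This slope is nonincreasing in $s$, so the interpolant is convex in $u$. It lies below the points defining $H$. Therefore $G_s(f)\le G_s$, and (S1) gives the bound (8).

**Attainment in part (i).** Let $G$ interpolate the points $(u_s,G_s)$ linearly, and define $g(s)-m$ as its slope on $[u_{s+1},u_s]$. Since $G(0)=G(1)=0$, we have $\mathsf E_1g(N)=m$. Convexity of $H$ gives $g(s)-g(s-1)\le C$.

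We claim that $g(s)\ge g(s-1)$. If $G_s<K(u_s)$, then $H$ has no kink at $u_s$, and $g(s)-g(s-1)=C$. If $G_s=K(u_s)$, then $G\le K$ at the two neighboring points and $K$ is concave, so $G$ is concave at $u_s$. This proves the claim.

It follows that $G$ is concave and $G\le K$. For every $A$,
$$\mathsf E_1[\{g(N)-m\}1_A]\le G\{\mathsf P_1(A)\}\le K\{\mathsf P_1(A)\}.$$
So $g(N)$ satisfies (6a). Use it in the construction of Section I.1, but take $U=B$. Condition (5b) is immediate. The difference in (5c) is $B_j-p$ times an average of increments of $g$, all of which lie in $[0,C]$. So (5c) holds and (8) is attained.

The other three bounds are attained with the same $U=B$. The constraints on each outcome regression are convex and the two regressions are chosen separately, so the whole rectangle is attained. $\square$

### I.3 Proof of Proposition 3

Put $\varepsilon=\sigma/\sqrt k$, $\Lambda=e^\varepsilon$ and $a=\{kp(1-p)\}^{-1/2}$. Here $p=1/(1+\Lambda)$ and $C=C^-=a\gamma\Lambda^{-1/2}$.

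**Embedding.** Let $\tau_0=0$, and let $\tau_j$ be the first time after $\tau_{j-1}$ at which $W-W_{\tau_{j-1}}$ reaches $-ap$ or $a(1-p)$. Define $B_j$ by $W_{\tau_j}-W_{\tau_{j-1}}=a(B_j-p)$. Then $B\sim\mathsf P_1$.

The durations $\tau_j-\tau_{j-1}$ are independent of the past, with mean $1/k$ and variance $O(k^{-2})$. Hence $E|\tau_k-1|\to0$, and $W_{\tau_k}\to W_1$ in $L^2$. Also,
$$\log L(B)=\frac{\sigma W_{\tau_k}}{\cosh(\varepsilon/2)}-k\varepsilon\tanh(\varepsilon/2),\qquad E\{L(B)^2\}=(\Lambda+\Lambda^{-1}-1)^k\to e^{\sigma^2}.$$
Thus $L(B)\to D_1$ in probability and the second moments converge. So $\|L(B)-D_1\|_2\to0$.

**Upper limit.** Given $f\in\mathcal F_1$, let $c_t=c_j/a$ on $(\tau_{j-1},\tau_j]$ and $c_t=0$ after $\tau_k$. Then $|c_t|\le\gamma$, and $M_t=\int_0^tc\,dW$ satisfies $M_{\tau_k}=f(B)-m$. By Jensen's inequality and Lemma S1, $M_1\le_{\rm cx}M_{\tau_k}\le_{\rm cx}Y-m$. Therefore
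$$\mathsf E_0f-m=E\{L(B)M_{\tau_k}\}\le b(\sigma,\gamma)+\gamma\|L(B)-D_1\|_2+\gamma\|D_1\|_2\,(E|\tau_k-1|)^{1/2}.$$
The last two terms tend to zero and do not depend on $f$.

**Lower limit.** Given $c$ feasible in (11), extend it by zero after time 1. Put $f(B)=m+\Lambda^{-1/2}E(M_1|B)$, so that $f(B)\le_{\rm cx}Y$. By the Itô isometry, the coefficients of $f$ satisfy
$$p(1-p)c_j=\Lambda^{-1/2}a^{-1}E\Big(\int_{\tau_{j-1}}^{\tau_j}c_t\,dt\,\Big|\,B_{[j-1]}\Big).$$
Hence $|c_j|\le\Lambda^{-1/2}\gamma/\{akp(1-p)\}=C$, and $f\in\mathcal F_1$. Finally,
$$\mathsf E_0f-m=\Lambda^{-1/2}E\{L(B)M_1\}\to E(D_1M_1).$$

**Independent confounders.** The interpolant of $(u_s,K(u_s))$ converges uniformly to $K$, because $\max_s\mathsf P_1(N=s)\to0$. The interpolant of $(u_s,aJ_s)$ is the integrated decreasing rearrangement of $W_{\tau_k}$. Rearrangement is a contraction in $L^2$, so this converges uniformly to $I$. Taking the convex minorant is a contraction in the supremum norm, and $C/a\to\gamma$. Hence the function $G$ of Section I.2 converges uniformly to $G_\gamma$.

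By Lemma S1(d), $\|G'\|_2\le\mathrm{sd}(Y)$. So $G'\to G_\gamma'$ weakly in $L^2$, and $G_\gamma$ is concave. The decreasing rearrangement of $L(B)$ converges to $\ell$ in $L^2$, and its inner product with $G'$ is $\nu^{1+}_{\rm ind}-m$. This proves the second limit.

For $C=\infty$ the two sides of (9) agree. The same argument applies with $K$ in place of $G_\gamma$, and $m+\int\ell K'=E\,F_1^{-1}\{\Phi(Z+\sigma)\}$. $\square$

### I.4 Proof of Proposition 4

For any $f$ satisfying (6a),
$$\mathsf E_0f=\mathsf E_1(w_\theta f)+p(1-p)\sum_j\mathsf E_1(\theta_jc_j).$$
If $f\in\mathcal F_1$, the sum is at most the last term of (13). Under a coupling from Lemma S1(c),
$$\mathsf E_1(w_\theta f)=E\{w_\theta(B)Y\}\le E\max_b\{w_\theta(b)Y-r(b)\}+\mathsf E_1r.\tag{S2}$$
Hence $\nu^{1+}\le h^*$.

For equality, apply linear programming duality to the constraints $-C^-\le c_j\le C$. It gives $\theta$ such that $\nu^{1+}$ equals the last term of (13) plus the maximum of $\mathsf E_1(w_\theta f)$ over (6a). As before, $\theta$ can be chosen measurably.

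By Lemma S1, this maximum is attained at $f^\omega$, where $w_\theta$ is nondecreasing along $\omega=(b^1,\dots,b^n)$. Let $q_i$ be the quantile of $F_1$ at the $i$th cut point, and choose $r$ with
$$r(b^{i+1})-r(b^i)=\{w_\theta(b^{i+1})-w_\theta(b^i)\}\,q_i.$$
For $y\in[q_{i-1},q_i]$, the maximum of $w_\theta(b)y-r(b)$ is then attained at $b^i$. So (S2) is an equality for $f^\omega$.

Finally,
$$E(\varphi|X)-E\{TY+(1-T)h^*|X\}=(h^*-h)\Big\{\frac{\pi^*(1-\pi)}{\pi}-(1-\pi^*)\Big\}=\frac{(h^*-h)(\pi^*-\pi)}{\pi},$$
which proves (14). $\square$

### I.5 Proof of Proposition 5

We use two standard facts about square-integrable functions. The Hardy–Littlewood inequality bounds $E(V_1V_2)$ by the inner product of the decreasing rearrangements of $V_1$ and $V_2$. Hardy's lemma states that $\int\psi G'\le\int\psi\tilde G'$ when $\psi$ is nonincreasing and $G\le\tilde G$ with equality at 0 and 1.

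The first inequality of (15) follows from Propositions 2 and 3. For $a\ge1$, we have $G_{a\gamma}/a=\gamma I+\operatorname{conv}(K/a-\gamma I)\le G_\gamma$. Hardy's lemma then gives
$$b_{\rm ind}(\sigma,a\gamma)\le a\,b_{\rm ind}(\sigma,\gamma),\tag{S3}$$
which includes the third inequality.

For the middle inequality, let $R(u)=\Phi\{\Phi^{-1}(u)+\sigma\}$. Its derivative $\ell$ is the decreasing rearrangement of $D_1$. The following lemma is proved in Section II.2.

**Lemma S2.** *Let $0\le u'<u''\le1$, and let the line $\kappa+yu$ meet $R$ at $u'$ and $u''$. There is a stopping time $\tau\le1$ such that*
$$E(D_\tau-y)_+=\kappa,\qquad \frac{\sigma^2}2E\{D_1(1-\tau)\}\le\int_{u'}^{u''}\{\ell(u)-y\}\log\ell(u)\,du.$$

**The middle inequality.** Write $G=G_{2\gamma}$. The set $\{G<K\}$ is a countable union of disjoint open intervals, which we call blocks. On each block $G-2\gamma I$ is affine, and $G=K$ at its endpoints.

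Let $\bar R$ be $R$ with its graph over the $n$th block replaced by the chord $\kappa_n+y_nu$, for every $n$. Put $\bar\ell=\bar R'$. Let $\tau_n$ be the stopping time of Lemma S2 for the $n$th block, and let $e_n$ be the integral in that lemma.

Off the blocks, $G'=K'$ almost everywhere. On a block, $\bar\ell$ is constant and $G'$ and $K'$ have the same integral. So $\int\bar\ell G'=\int\bar\ell K'$. Also, on a block $G'$ equals $(2\gamma/\sigma)\log\ell$ plus a constant, and $\ell-\bar\ell$ integrates to zero. Therefore
$$b_{\rm ind}(\sigma,2\gamma)=\int_0^1\bar\ell K'\,du+\frac{2\gamma}\sigma\sum_ne_n.\tag{S4}$$

Put $\tau=1\wedge\inf_n\tau_n$, and let $R_\tau$ be the integrated decreasing rearrangement of $D_\tau$. Since $D_\tau\le_{\rm cx}D_1$, we have $R_\tau\le R$. Since $D_\tau\le_{\rm cx}D_{\tau_n}$, we also have
$$R_\tau(u)\le E(D_\tau-y_n)_++y_nu\le\kappa_n+y_nu.$$
Hence $R_\tau\le\bar R$. For any $M_1$ feasible in (11), the Hardy–Littlewood inequality and two applications of Hardy's lemma give
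$$E(D_\tau M_1)\le\int_0^1\bar\ell K'\,du.$$
By the Itô isometry and $1-\tau\le\sum_n(1-\tau_n)$,
$$E\{(D_1-D_\tau)M_1\}=\sigma E\int_\tau^1D_tc_t\,dt\le\sigma\gamma E\{D_1(1-\tau)\}\le\frac{2\gamma}\sigma\sum_ne_n.$$
Adding the last two displays and using (S4) proves $b(\sigma,\gamma)\le b_{\rm ind}(\sigma,2\gamma)$.

**Optimality of the constant.** Take $\gamma=1$, $\vartheta\in(0,1)$ and $m=\exp(-\vartheta\sigma^2/2)$, with $\sigma$ large. Let $\eta$ solve
$$d\eta_t=\min(1,\sigma\eta_t)\,dW_t,\qquad\eta_0=m.$$
This process is positive. Let $F_1$ be the law of $\eta_1$, so that $M_1=\eta_1-m$ is feasible in (11).

Under the measure $Q$ with density $D_1$, the process $W$ has drift $\sigma$. Define $\chi(x)=2\log x$ for $x\le1$ and $\chi(x)=1-e^{-2(x-1)}$ for $x\ge1$. This function is continuously differentiable and at most 1. By Itô's formula, $\chi(\sigma\eta_t)$ has drift $\sigma^21(\sigma\eta_t<1)$ under $Q$ and a bounded diffusion coefficient. Hence
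$$\sigma^2E_Q\int_0^11(\sigma\eta_t<1)\,dt\le1-2\log(\sigma m)\le1+\vartheta\sigma^2.$$
It follows that
$$b(\sigma,1)\ge\sigma E_Q\int_0^1\min(1,\sigma\eta_t)\,dt\ge(1-\vartheta)\sigma-1/\sigma.$$

On the other hand, $b_{\rm ind}(\sigma,1)=Eg(Z+\sigma)-m$, where $g(z)=m+G_1'\{\Phi(-z)\}$. The function $g$ is nondecreasing because $G_1$ is concave. It is 1-Lipschitz because $G_1-I$ is convex. Since $G_1\le K$, we have $g(Z)\le_{\rm cx}Y$, so $g$ is nonnegative with mean $m$.

Choose $z_*$ with $P(Z>z_*)=m$, so that $z_*=\sqrt\vartheta\,\sigma+o(\sigma)$. Markov's inequality gives $g(z_*)\le1$. Therefore
$$b_{\rm ind}(\sigma,1)\le1+E(Z+\sigma-z_*)_+=(1-\sqrt\vartheta)\sigma+o(\sigma).$$
As $\sigma\to\infty$, the ratio $b/b_{\rm ind}$ has lower limit at least $1+\sqrt\vartheta$. Letting $\vartheta\uparrow1$ shows that its supremum is 2. By (S3), no smaller multiple of $\gamma$ works in (15). $\square$

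## II Proofs of technical lemmas

### II.1 Proof of Lemma S1

Drop the index $t$. Suppose (a) holds. Given $w$, choose $\omega$ along which $w$ is nondecreasing, and put $A_i=\{b^i,\dots,b^n\}$. Then
$$\mathsf E\{w(f-m)\}=\sum_{i\ge2}\{w(b^i)-w(b^{i-1})\}\,\mathsf E\{(f-m)1_{A_i}\}.$$
By (2), $f^\omega$ attains the bound in (6a) at every $A_i$. So $\mathsf E(wf)\le\mathsf E(wf^\omega)$. This proves the last assertion, and (b) follows by the separating hyperplane theorem.

To realize $f^\omega$, let $V$ be uniform on $(0,1)$, put $Y=F^{-1}(V)$, and put $B=b^i$ when $V$ lies in the $i$th interval. Mixing these couplings shows that (b) implies (c). Jensen's inequality shows that (c) implies (d).

Finally, suppose (d) holds, and let $u=\mathsf P(A)$. For every $q$,
$$\mathsf E\{(f-m)1_A\}=\mathsf E\{(f-q)(1_A-u)\}\le\mathsf E\rho_{1-u}(f,q)\le E\rho_{1-u}(Y,q).$$
Minimizing over $q$ gives (a). $\square$

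### II.2 Proof of Lemma S2

We first bound how far a chord of $R$ can fall below $R$. Let $\Psi(w)=w^2/4$ for $0\le w\le4$, and $\Psi(w)=2w-4$ for $w\ge4$.

**Lemma S3.** *For $a\in[0,1]$ and $\delta>0$, put $\Phi_\delta(z)=a\Phi(z)+(1-a)\Phi(z+\delta)$. For any $z$, let*
$$d=\Phi^{-1}\{\Phi_\delta(z+\sigma)\}-\Phi^{-1}\{\Phi_\delta(z)\}.$$
*Then $\sigma^2-d^2\le\Psi(\sigma\delta)$.*

*Proof.* Suppose first that $\delta<2$, and put $\varkappa=(1-\delta^2/4)^{1/2}$. The quantity $(\log\Phi_\delta')''+1$ is the variance of a variable with two values $\delta$ apart. So $(\log\Phi_\delta')''\le-\varkappa^2$.

Put $I_\delta=\Phi_\delta'\circ\Phi_\delta^{-1}$. Then $I_\delta I_\delta''\le-\varkappa^2$ and $II''=-1$, and both functions vanish at 0 and 1. At a negative minimum of $I_\delta-\varkappa I$, its second derivative would be at most $-\varkappa^2/I_\delta+\varkappa/I<0$, which is impossible. Hence $I_\delta\ge\varkappa I$, a one-dimensional case of the inequality of Bakry and Ledoux (1996). Equivalently,
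$$(\Phi^{-1}\circ\Phi_\delta)'\ge(1-\delta^2/4)^{1/2}.\tag{S5}$$

Now put $w=\sigma\delta$. We may assume that $\sigma^2>\Psi(w)$. If $w\le4$, this forces $\delta<2$, and (S5) gives $d^2\ge\sigma^2-w^2/4$.

If $w>4$, it forces $\sigma>2$. Put $\delta_0=4/\sigma<\min(\delta,2)$ and $\sigma_0=\sigma-\delta+\delta_0$, which lies in $(0,\sigma)$. We have
$$\Phi_\delta(z)\le\Phi_{\delta_0}(z+\delta-\delta_0),\qquad\Phi_\delta(z+\sigma)\ge\Phi_{\delta_0}(z+\sigma).$$
Applying (S5) with $\delta_0$ gives
$$d^2\ge\sigma_0^2(1-\delta_0^2/4)\ge\sigma_0^2-4\ge\sigma^2-2\sigma(\delta-\delta_0)-4=\sigma^2-2w+4.\qquad\square$$

**The stopping time.** The function $c(t)=E(D_t-y)_+$ is continuous and strictly increasing, from $(1-y)_+$ to $c(1)=\max_u\{R(u)-yu\}$. By concavity of $R$, we have $(1-y)_+\le\kappa<c(1)$. Choose $t_0$ with $c(t_0)=\kappa$, and put
$$\tau=1\wedge\inf\{t\ge t_0:D_t=y\}.$$
The process does not cross $y$ on $[t_0,\tau]$, so $E(D_\tau-y)_+=\kappa$. We write both sides of the required inequality as integrals against $dc(t)$ and compare the integrands.

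**The left side.** Put $r=\sigma^2(1-t)$, and let $\xi$ be normal with mean $-r/2$ and variance $r$. Define
$$q_\pm(t,x)=E\big[(xe^\xi-y)\log(xe^\xi/y)\,1\{\pm(xe^\xi-y)>0\}\big],\qquad q=q_+-q_-.$$
Each $q_\pm(t,D_t)$ is a martingale. Weighting by $e^\xi$ turns the law of $\xi$ into that of $-\xi$. This gives $q(t,y)=0$ and $q_++q_-=yr$ at $x=y$, so $q_\pm(t,y)=yr/2$.

On $\{D_{t_0}\le y\}$ we therefore have $q_+(\tau,D_\tau)=y\sigma^2(1-\tau)/2$, including when $\tau=1$. On the complement, the same holds for $q_-$. Since $D_\tau=y$ when $\tau<1$, optional stopping gives
$$\frac{\sigma^2}2E\{D_1(1-\tau)\}=E\{q(1,D_1)1(D_1>y)\}-E\{q(t_0,D_{t_0})1(D_{t_0}>y)\}.$$

Let $\mathfrak p_t$ be the density of $D_t$. Use the backward equation for $q$ and the forward equation for $\mathfrak p_t$, and integrate by parts. Since $q(t,y)=0$,
$$\frac d{dt}E\{q(t,D_t)1(D_t>y)\}=\tfrac12\sigma^2y^2\mathfrak p_t(y)\,\partial_xq(t,y)=\partial_xq(t,y)\,c'(t).$$
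The last equality is the same calculation applied to the function $x-y$. With $\zeta=\sqrt r/2$, direct differentiation and Stein's identity give
$$\partial_xq(t,y)=E\{e^\xi|\xi|+(e^\xi-1)\operatorname{sign}\xi\}=2E\{(Z+\zeta)|Z+\zeta|\}=:\mathfrak m(r).$$
Thus
$$\frac{\sigma^2}2E\{D_1(1-\tau)\}=\int_{t_0}^1\mathfrak m\{\sigma^2(1-t)\}\,dc(t).\tag{S6}$$

**The right side.** For $t\in(t_0,1)$, the line $c(t)+yu$ meets $R$ at two interior points. Let $ye^{\beta(t)}$ and $ye^{-\alpha(t)}$ be the slopes of $R$ there. Since $R(u)-yu=E[(D_1-y)1\{D_1>\ell(u)\}]$,
$$c(1)-c(t)=E\{|D_1-y|\,1(y<D_1<ye^{\beta(t)})\}=E\{|D_1-y|\,1(ye^{-\alpha(t)}<D_1<y)\}.$$
The function $\ell-y$ integrates to zero over $(u',u'')$, so we may replace $\log\ell$ with $\log(\ell/y)$ in the integral of the lemma. Changing variables on each side of $y$ gives
$$\int_{u'}^{u''}(\ell-y)\log\ell\,du=\int_{t_0}^1\{\alpha(t)+\beta(t)\}\,dc(t).\tag{S7}$$

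**Comparison.** Fix $t\in(t_0,1)$ and put $w=\alpha(t)+\beta(t)$. The two intersection points are $\Phi(z)$ and $\Phi(z+\delta)$ for some $z$, where $\sigma\delta=w$.

The same line is tangent to the curve $\Phi\{\Phi^{-1}(u)+\sigma\sqrt t\}$, because $c(t)$ is the maximum of that curve minus $yu$. The point of tangency lies below $R$, and hence on the chord. So it equals $(\Phi_\delta(z),\Phi_\delta(z+\sigma))$ for some $a\in[0,1]$. Lemma S3 with $d=\sigma\sqrt t$ gives $r\le\Psi(w)$, that is,
$$w\ge2\sqrt r\quad\text{if } r\le4,\qquad w\ge2+r/2\quad\text{if } r\ge4.$$

For all $r$, we have $\mathfrak m(r)\le2E(Z+\zeta)^2=2+r/2$. As a function of $\zeta\ge0$, $\mathfrak m$ is convex, vanishes at 0, and is at most 4 at $\zeta=1$. So $\mathfrak m(r)\le4\zeta=2\sqrt r$ for $r\le4$. In both cases $\mathfrak m(r)\le w$. Comparing (S6) with (S7) completes the proof. $\square$
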